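\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{A short proof of subconvexity for a double Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z(s,w;\psi,\psi')$ be the double Dirichlet series formed from quadratic Dirichlet $L$-functions and two characters $\psi,\psi'$ modulo $8$. We give a short proof of Blomer's bound
\[
 Z(s,w;\psi,\psi')\ll |sw(s+w)|^{1/6+\varepsilon},\quad \Re s=\Re w=1/2,
\]
that uses no approximate functional equation. A single Mellin transform of $Z$ is estimated in six ways by the quadratic large sieve, and the pigeonhole principle shows that one of the six estimates is always good enough. The same transform gives Blomer's mean square bound.
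\end{abstract}

\maketitle

\section{Introduction}

An ordinary $L$-function has one functional equation, which lets us choose between a sum and its dual. Taking the shorter of the two leads to the convexity bound. A multiple Dirichlet series has a whole group of functional equations, and hence more sums to choose from. The purpose of this note is to show that, in the basic example, making this choice systematically gives the Weyl exponent with very little work.

Let $\psi,\psi'$ be Dirichlet characters modulo $8$, write $\chi_d=\left(\frac{d}{\cdot}\right)$, and let a subscript $2$ indicate an Euler product over the odd primes only. The series
\[
 Z(s,w;\psi,\psi'):=\zeta_2(2s+2w-1)\sum_{d\text{ odd}}\frac{L_2(s,\chi_d\psi)\psi'(d)}{d^w},\qquad \Re s,\Re w>1,
\]
is of a type studied in \cite{GH,DGH}. It has a meromorphic continuation, and on the plane $\Re s=\Re w=1/2$ the role of the convexity bound is played by $|sw(s+w)|^{1/4+\varepsilon}$. The first subconvex estimate for any multiple Dirichlet series was the following result of Blomer \cite{Bl}.

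\begin{theorem}\label{thm1}
Let $\varepsilon>0$. Uniformly for $\Re s=\Re w=1/2$ we have
\[
 Z(s,w;\psi,\psi')\ll |sw(s+w)|^{1/6+\varepsilon}.
\]
\end{theorem}

He also showed that the analogue of the Lindel\"of hypothesis is true in mean square.

\begin{theorem}\label{thm2}
Let $\varepsilon>0$ and $Y_1,Y_2\geq1$. Then
\[
 \int_{-Y_1}^{Y_1}\int_{-Y_2}^{Y_2}|Z(1/2+it,1/2+iu;\psi,\psi')|^2\,du\,dt\ll (Y_1Y_2)^{1+\varepsilon}.
\]
\end{theorem}

The argument in \cite{Bl} first continues $Z$ to $\mathbb{C}^2$ and derives an approximate functional equation in $w$. Each dyadic piece of the resulting sum is then transformed in two ways: by an approximate functional equation for $L(s,\chi_d\psi)$, and by a second, two-dimensional approximate functional equation for $Z$. Later work on twists of higher order \cite{BGL}, on the conductor aspect \cite{Da} and on the Gaussian field \cite{GZ} builds on this strategy.

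We prove both theorems by a more direct route, which can be motivated as follows. For $s=1/2+it$ and $w=1/2+iu$ put
\begin{equation}\label{para}
 T:=1+|t|,\quad S:=1+|t+u|,\quad U:=1+|u|,\quad X:=STU\asymp|sw(s+w)|.
\end{equation}
By Heath-Brown's large sieve, the part of $\sum\chi_d(n)n^{-s}d^{-w}$ with $n\approx x$ and $d\approx y$ is at most about $(x+y)^{1/2}$. Dualizing the $n$-sum replaces the length $x$ by $Ty/x$. If we go on to dualize the two variables in turn, we run through a cycle of six lengths
\begin{equation}\label{cycle}
 (K_0,\dots,K_5):=\Bigl(x,\ y,\ \frac{Ty}{x},\ \frac{ST}{x},\ \frac{SU}{y},\ \frac{Ux}{y}\Bigr),
\end{equation}
and the large sieve can be applied to any two neighbours in the cycle. Now $K_0K_2K_4=K_1K_3K_5=X$, and a pigeonhole argument produces two neighbours of size $O(X^{1/3})$. This accounts for the bound $X^{1/6}$.

To turn this into a proof, we take as ``the part with $n\approx x$ and $d\approx y$'' the inverse Mellin transform $\Phi(x,y)$ of $Z$ times an entire weight. The weight cancels all poles, so the six dual expressions for $\Phi(x,y)$ are \emph{exactly} equal (Lemma \ref{six}). The value of $Z$ is an integral of $\Phi$ (Lemma \ref{inversion}), and we are free to use a different expression at each point $(x,y)$. No approximate functional equation is needed, either for $Z$ or for Dirichlet $L$-functions, and there are no residues to estimate. We also dispense with the fourth moment of $L(s,\chi_d)$, with explicit matrices for the functional equations, and with continuation theorems in several complex variables, since Mellin inversion supplies the continuation. The only input beyond textbook material is Heath-Brown's inequality \eqref{HB}, which is used in \cite{Bl} as well.

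Several ingredients are borrowed. The idea of applying \eqref{HB} before and after dualizing is Blomer's, as are the use of powers of $2$ to cancel poles and the counting argument in Lemma \ref{meanvalue}. The computation in Lemma \ref{funceq} is the standard one, cf.\ \cite{DGH,Bl}. Continuing a function to the convex hull of a tube by way of its Fourier transform is classical, see \cite[Chapter III]{SW}. \v{C}ech \cite{Ce} has used double Mellin inversion of essentially the same series to evaluate sums of Jacobi symbols asymptotically. All lemmas below are proved in full.

\medskip

\textbf{Notation.} Throughout, $0<\delta\leq1/6$ is fixed and
\[
 c:=1/2+\delta,\qquad\text{so that}\qquad 2c\leq 4/3.
\]
Implied constants may depend on $\delta$ and $\varepsilon$. We write $n\sim N$ for $N\leq n<2N$, and $|\cdot|$ for the Euclidean norm of a vector or matrix. The letters $n,d$ denote positive integers.

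\section{Preparatory material}

\subsection{Real characters}
Let $d$ be odd and squarefree, and let $\eta$ be its class modulo $8$. On odd positive integers we have $\psi=\left(\frac{r}{\cdot}\right)$ for some $r\in\{\pm1,\pm2\}$, so that $\chi_d\psi$ agrees there with the primitive character $\chi$ attached to $\mathbb{Q}(\sqrt{rd})$. The conductor of $\chi$ is $qd$ with $q\in\{1,4,8\}$. The number $q$, the value $\chi(2)$ and the parity $\kappa\in\{0,1\}$ of $\chi$ depend only on $\psi$ and $\eta$. The functional equation of $L(s,\chi)$, whose root number is $1$, therefore reads
\begin{equation}\label{feL}
 L_2(\tfrac12+a,\chi_d\psi)=d^{-a}\gamma_{\psi,\eta}(a)L_2(\tfrac12-a,\chi_d\psi),
\end{equation}
where
\[
 \gamma_{\psi,\eta}(a):=\Bigl(\frac{\pi}{q}\Bigr)^{a}\,
 \frac{\Gamma\bigl(\frac{1/2-a+\kappa}{2}\bigr)}{\Gamma\bigl(\frac{1/2+a+\kappa}{2}\bigr)}\cdot
 \frac{1-\chi(2)2^{-a-1/2}}{1-\chi(2)2^{a-1/2}}.
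\]
In the strip $|\Re a|<3/2$ each of the last two fractions has at most simple poles, all of them at zeros of $2-4^a$. Put
\[
 E(a):=(2-4^a)^2.
\]
Then $E(a)\gamma_{\psi,\eta}(a)$ is holomorphic in this strip, and Stirling's formula gives
\begin{equation}\label{stirling}
 E(a)\gamma_{\psi,\eta}(a)\ll(1+|a|)^{-\Re a},\qquad |\Re a|\leq4/3.
\end{equation}
The function $E$ is bounded in vertical strips, and $|E(a)|\geq1$ for $\Re a=0$.

We need the convexity bound \cite[Chapter 5]{IK} only in the crude form
\begin{equation}\label{convex}
 E(a)L_2(\tfrac12+a,\chi_d\psi)\ll(1+|a|)^3\,d^{\max(0,\,\frac14-\frac12\Re a,\,-\Re a)+\varepsilon},\qquad|\Re a|\leq3/2.
\end{equation}
Finally, Heath-Brown's large sieve \cite[Corollary 4]{HB} asserts that for $N,D\geq1$ and complex numbers $\xi_n,\xi'_d$ of modulus at most $1$,
\begin{equation}\label{HB}
 \sum_{\substack{n\leq N\\ n\text{ odd}}}\sum_{d\leq D}\xi_n\xi'_d\Bigl(\frac dn\Bigr)\ll(ND)^{\varepsilon}\bigl(ND^{1/2}+N^{1/2}D\bigr).
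\end{equation}
Here neither variable is required to be squarefree.

\subsection{Double Dirichlet polynomials}
This subsection plays no part in the proof of Theorem \ref{thm1}.

\begin{lemma}\label{meanvalue}
Let $m,M,N,D\geq1$ and $|f(n,d)|\leq1$, and put
\[
 P(t,u):=(ND)^{-1/2}\sum_{n\sim N}\sum_{d\sim D}f(n,d)n^{-it}d^{-iu}.
\]
Then
\begin{align}
 \iint_{|t|\leq m,\ |u|\leq M}|P(t,u)|^2\,dt\,du&\ll(m+N)(M+D),\label{mv1}\\
 \iint_{|t+u|\leq m,\ |u|\leq M}|P(t,u)|^2\,dt\,du&\ll(ND)^{\varepsilon}(mM+mN+mD+ND).\label{mv2}
\end{align}
\end{lemma}

\textbf{Proof.} Majorize the indicator function of $[-1,1]$ by a non-negative Schwartz function with compactly supported Fourier transform, and expand the square. The left side of \eqref{mv1} is then $O(mM/(ND))$ times the number of $n_1,n_2\sim N$, $d_1,d_2\sim D$ with $n_1-n_2\ll N/m$ and $d_1-d_2\ll D/M$. This gives \eqref{mv1}.

For \eqref{mv2} we write $n^{-it}d^{-iu}=n^{-i(t+u)}(n/d)^{iu}$, and the conditions become
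\[
 h:=n_1-n_2\ll N/m,\qquad l:=n_1d_2-n_2d_1\ll ND/M.
\]
If $d_1=d_2$, then $h\ll N/M$, which leaves $O(ND(1+N/M))$ solutions. Otherwise $n_1(d_2-d_1)=l-hd_1\neq0$, so by the divisor bound each triple $(d_1,h,l)$ comes from $O((ND)^\varepsilon)$ solutions. There are $O(D(1+N/m)(1+ND/M))$ triples, and \eqref{mv2} follows. \qed

\section{The functional equation}

It is convenient to write $s=1/2+a$ and $w=1/2+b$. For a function $f$ on $(\mathbb{Z}/8\mathbb{Z})^*\times(\mathbb{Z}/8\mathbb{Z})^*$ and $\Re a,\Re b>1/2$ let
\begin{equation}\label{Zf}
 Z_f(a,b):=\zeta_2(1+2a+2b)\sum_{n,d\text{ odd}}\Bigl(\frac dn\Bigr)\frac{f(n,d)}{n^{1/2+a}d^{1/2+b}}.
\end{equation}
The sixteen functions $\psi(n)\mathbf{1}_{d\equiv\eta\,(8)}$ form a basis of the space of all such $f$. We denote the corresponding series by $Z_{\psi,\eta}(a,b)$ and collect them in a column vector $\bZ(a,b)$. Since
\[
 Z(\tfrac12+a,\tfrac12+b;\psi,\psi')=\sum_\eta\psi'(\eta)Z_{\psi,\eta}(a,b),
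\]
our task is to estimate $\bZ(it,iu)$. Let $\Omega\subset\mathbb{C}^2$ be the convex tube given by
\[
 |\Re a|<3/2,\qquad\Re b>1/2,\qquad\Re(a+b)>1/2,\qquad\Re(a+2b)>3/2.
\]

\begin{lemma}\label{funceq}
The function $E(a)\bZ(a,b)$ extends holomorphically to $\Omega$, where it is $O((1+|a|)^3)$ locally uniformly in $(\Re a,\Re b)$. There is a matrix $\cM(a)$, whose entries are constant multiples of the functions $\gamma_{\psi,\eta}(a)$, such that
\begin{equation}\label{rotation}
 \bZ(a,b)=\cM(a)\bZ(a+b,-a)\qquad\text{for }(a,b)\in\Omega,\ \Re a<-1/2.
\end{equation}
\end{lemma}

\textbf{Proof.} In \eqref{Zf} replace $d$ by $dk^2$ with $d$ squarefree, and note that $dk^2\equiv d$ (mod $8$). A comparison of Euler factors shows that
\[
 \sum_{k\text{ odd}}\frac1{k^{2w}}\prod_{p\mid k}\Bigl(1-\frac{(\chi_d\psi)(p)}{p^s}\Bigr)=\frac{\zeta_2(2w)}{L_2(s+2w,\chi_d\psi)},
\]
and hence
\begin{equation}\label{sqfree}
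 Z_{\psi,\eta}(a,b)=\sum_{\substack{d\equiv\eta\,(8)\\ d\text{ squarefree}}}
 \frac{\zeta_2(1+2a+2b)\,\zeta_2(1+2b)}{L_2(\frac32+a+2b,\chi_d\psi)}\cdot\frac{L_2(\frac12+a,\chi_d\psi)}{d^{1/2+b}}.
\end{equation}
The first fraction is holomorphic and uniformly bounded on $\Omega$. By \eqref{convex} and the last three inequalities defining $\Omega$, the series multiplied by $E(a)$ converges absolutely there and satisfies the stated bound.

The map $(a,b)\mapsto(-a,a+b)$ preserves both $\Omega$ and the first fraction in \eqref{sqfree}. Thus \eqref{feL} gives
\[
 Z_{\psi,\eta}(a,b)=\gamma_{\psi,\eta}(a)Z_{\psi,\eta}(-a,a+b).
\]
If $\Re a<-1/2$, the point $(-a,a+b)$ lies in the region of absolute convergence of \eqref{Zf}. In that region quadratic reciprocity gives $Z_f(z_1,z_2)=Z_{f^*}(z_2,z_1)$ with $f^*(n,d)=(-1)^{(n-1)(d-1)/4}f(d,n)$. So $\bZ(-a,a+b)$ is a constant matrix times $\bZ(a+b,-a)$, and \eqref{rotation} follows. \qed

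\medskip

The substitution in \eqref{rotation} has order six. To follow its iterates we put
\[
 (a_0,\dots,a_5):=(a,\ a+b,\ b,\ -a,\ -a-b,\ -b)
\]
and read indices modulo $6$ from now on. Then $a_{j+1}=a_j+a_{j+2}$ and $a_{j+3}=-a_j$, so the substitution takes $(a_j,a_{j+2})$ to $(a_{j+1},a_{j+3})$. Each of these pairs arises from $(a,b)$ by a linear map of determinant $1$.

\section{A double Mellin transform}

Fix $t,u\in\mathbb{R}$, and recall the notation \eqref{para} and \eqref{cycle}. For $0\leq j\leq5$ define
\[
 G_j(a,b):=e^{(a-it)^2+(b-iu)^2}E(a_0)\cdots E(a_5)\,\cM(a_0)\cdots\cM(a_{j-1});
\]
in particular $G_0$ is a scalar. Each $\cM(a_\ell)$ is accompanied by $E(a_\ell)$, and the factor $E(a_j)$ is left over. Hence $G_j$, and even $G_j/E(a_j)$, is holomorphic and rapidly decaying in the imaginary directions as long as all $|\Re a_\ell|\leq4/3$.

Let $\cC_j(\alpha,\beta)$ be the plane in $\mathbb{C}^2$ on which $\Re a_j=\alpha$ and $\Re a_{j+2}=\beta$. On it, the real parts of $a_0,\dots,a_5$ are $\pm\alpha$, $\pm\beta$, $\pm(\alpha+\beta)$. We parametrize every such plane by $v=(\Im a-t,\Im b-u)\in\mathbb{R}^2$.

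\begin{lemma}\label{six}
For $x,y>0$ the integral
\begin{equation}\label{Phi}
 \Phi(x,y):=\frac1{4\pi^2}\int_{\cC_j(c,c)}G_j(a,b)\,\bZ(a_j,a_{j+2})\,x^ay^b\,dv
\end{equation}
does not depend on $j\in\{0,\dots,5\}$. Moreover, for $0\leq\alpha,\beta\leq c$ we have
\begin{equation}\label{weight}
 G_j(a,b)x^ay^b\ll K_j^{\alpha}K_{j+1}^{\beta}\,e^{-|v|^2/2}\qquad\text{on }\cC_j(\alpha,\beta),
\end{equation}
uniformly in $t,u,x,y$.
\end{lemma}

\textbf{Proof.} Let $j\leq4$. Keeping $a_j+2a_{j+2}$ fixed, move $\Re a_j$ from $c$ to $-c$. Along the way $\Re(a_j+2a_{j+2})=3c$, while $\Re a_{j+1}$ and $\Re a_{j+2}$ stay in $[c,2c]$. So $(a_j,a_{j+2})$ stays in $\Omega$, and by Lemma \ref{funceq} the integrand is holomorphic and rapidly decaying. We arrive at the plane $\cC_j(-c,2c)=\cC_{j+1}(c,c)$, on which \eqref{rotation} gives $G_j\bZ(a_j,a_{j+2})=G_{j+1}\bZ(a_{j+1},a_{j+3})$. This proves the first claim.

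Put $(T_0,\dots,T_5):=(T,S,U,T,S,U)$. The ratio $(1+|a_\ell|)/T_\ell$ and its inverse are $O(1+|v|)$, so \eqref{stirling} yields
\[
 G_j(a,b)x^ay^b\ll e^{-|v|^2/2}\,\bigl|x^ay^b\,T_0^{-a_0}\cdots T_{j-1}^{-a_{j-1}}\bigr|.
\]
From \eqref{cycle} we read off that
\begin{equation}\label{recursion}
 K_jK_{j+2}=T_jK_{j+1}
\end{equation}
for all $j$, whence $K_j^{a_j}K_{j+1}^{a_{j+2}}T_j^{-a_j}=K_{j+1}^{a_{j+1}}K_{j+2}^{a_{j+3}}$. By induction on $j$, the product inside the absolute value equals $K_j^{a_j}K_{j+1}^{a_{j+2}}$. This proves \eqref{weight}. \qed

\medskip

In all six expressions \eqref{Phi} the Dirichlet series converges absolutely. Estimating it trivially is enough to recover $\bZ$ from $\Phi$.

\begin{lemma}\label{inversion}
The function $\bZ(a,b)$ continues meromorphically to $|\Re a|,|\Re b|<c$, it is regular at $(it,iu)$, and
\[
 \bZ(it,iu)\ll1+\int_{X^{-4}}^{X^4}\int_{X^{-4}}^{X^4}|\Phi(x,y)|\,\frac{dx\,dy}{xy}.
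\]
\end{lemma}

\textbf{Proof.} Lemma \ref{six} gives $\Phi(x,y)\ll(K_jK_{j+1})^c$ for every $j$. By \eqref{cycle} this implies $\Phi(x,y)\ll X^2x^\alpha y^\beta$ for
\[
 (\alpha,\beta)=\pm(c,c),\quad\pm(-c,2c),\quad\pm(-2c,c).
\]
Taking weighted geometric means, we get the same bound on the convex hull of these six points. The hull contains $\pm(c,c)$ and $\pm\frac32(-c,c)$, hence all four points $(\pm c,\pm c)$. Therefore
\begin{equation}\label{decay}
 \Phi(x,y)\ll X^2\min(x,x^{-1})^c\min(y,y^{-1})^c.
\end{equation}
For $j=0$ the contour in \eqref{Phi} can be moved to $\cC_0(\alpha,\beta)$ with any $1/2<\alpha,\beta<c$. Mellin inversion now shows that
\[
 G_0(a,b)\bZ(a,b)=\int_0^\infty\!\!\int_0^\infty\Phi(x,y)x^{-a}y^{-b}\,\frac{dx\,dy}{xy}
\]
for $1/2<\Re a,\Re b<c$. By \eqref{decay} the right side is holomorphic for $|\Re a|,|\Re b|<c$, which gives the continuation. At the point $(it,iu)$ we have $|G_0|\geq1$, and by \eqref{decay} the complement of $[X^{-4},X^4]^2$ contributes $O(1)$ to the integral. \qed

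\medskip

Next we replace the trivial estimate by the large sieve.

\begin{lemma}\label{sieve}
For every $j$ we have $\Phi(x,y)\ll K_j^c+K_{j+1}^c$, uniformly in $t,u,x,y$.
\end{lemma}

\textbf{Proof.} We split the double sum in \eqref{Zf} as
\[
 \bZ(a,b)=\zeta_2(1+2a+2b)\sum_{N,D}\bP_{N,D}(a,b),
\]
where $N,D$ run through $1,2,4,\dots$ and $\bP_{N,D}$ consists of the terms with $n\sim N$, $d\sim D$. Inserting this into \eqref{Phi} gives $\Phi=\sum_{N,D}\Phi^{(j)}_{N,D}$, say. As $\bP_{N,D}$ is entire, we can move the contour in each term separately to any $\cC_j(\alpha,\beta)$ with $0\leq\alpha,\beta\leq c$ and $\alpha+\beta\geq\delta$. The zeta factor remains bounded, so \eqref{weight} gives
\begin{equation}\label{block}
 \Phi^{(j)}_{N,D}(x,y)\ll K_j^\alpha K_{j+1}^\beta\int_{\cC_j(\alpha,\beta)}|\bP_{N,D}(a_j,a_{j+2})|\,e^{-|v|^2/2}\,dv.
\end{equation}
Each entry of $\bP_{N,D}(a_j,a_{j+2})$ is $N^{-1/2-\alpha}D^{-1/2-\beta}$ times a bilinear form as in \eqref{HB}, of lengths $2N$ and $2D$. Hence
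\[
 \Phi^{(j)}_{N,D}(x,y)\ll\Bigl(\frac{K_j}{N}\Bigr)^\alpha\Bigl(\frac{K_{j+1}}{D}\Bigr)^\beta(N+D)^{c-\delta/2}.
\]
Choose $(\alpha,\beta)=(c,0)$ if $N\geq D$, and $(\alpha,\beta)=(0,c)$ otherwise. The right side is then $O((K_j^c+K_{j+1}^c)(N+D)^{-\delta/2})$, and the sum over $N$ and $D$ converges. \qed

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{thm1}}
Let $x,y>0$, and call an index $j$ modulo $6$ \emph{good} if $K_j\leq(2X)^{1/3}$. We claim that there are two consecutive good indices.

Let $m$ and $M$ be the smallest and the largest of $T,S,U$. By the triangle inequality the third is at least $M/2$, so $(mM)^{3/2}\leq mM^2\leq2X$. Two of the three products
\begin{equation}\label{opposite}
 K_0K_3=ST,\qquad K_1K_4=SU,\qquad K_2K_5=TU
\end{equation}
are at most $mM\leq(2X)^{2/3}$. Hence at least two of the three pairs $\{j,j+3\}$ contain a good index. Moreover, since
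\[
 K_0K_2K_4=K_1K_3K_5=X,
\]
there is a good even index and a good odd index. If these two are not consecutive, they form a pair $\{j,j+3\}$. In that case there is a good index outside this pair, and it is adjacent to $j$ or to $j+3$. This proves the claim.

Lemma \ref{sieve} now gives $\Phi(x,y)\ll X^{c/3}$ for all $x,y>0$, and Lemma \ref{inversion} gives
\[
 \bZ(it,iu)\ll X^{1/6+\delta/3}(\log2X)^2.
\]
As $\delta$ can be taken arbitrarily small, Theorem \ref{thm1} follows. \qed

\subsection{Proof of Theorem \ref{thm2}}
We repeat the argument with Lemma \ref{meanvalue} in place of \eqref{HB}. Cover the range of integration by $O(\log^3(2Y_1Y_2))$ non-empty subsets $\mathcal{R}$ on each of which $T,S,U$ vary by a factor of at most $2$. Fix one such $\mathcal{R}$. From now on $T,S,U$, and with them $T_j$, $K_j$, $m$ and $M$, are evaluated at one fixed point of $\mathcal{R}$. This affects only the implied constant in \eqref{block}. Let $\|\cdot\|$ be the $L^2$-norm with respect to $(t,u)\in\mathcal{R}$, and recall that $\Phi$ depends on $(t,u)$. We have $mM\leq2TU\ll Y_1Y_2$. By Lemma \ref{inversion} and Minkowski's inequality it is therefore enough to show that
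\begin{equation}\label{goal}
 \|\Phi(x,y)\|\ll M^{O(\delta)}(mM)^{1/2}\qquad\text{whenever }x^{\pm1},y^{\pm1}\ll M^{12},
\end{equation}
with an absolute constant in the exponent.

Choose $k$ with $T_k=m$, and put
\[
 Q_j(N,D):=\begin{cases}
 (m+N)(M+D),&j\equiv k\pmod3,\\
 (M+N)(m+D),&j\equiv k+1\pmod3,\\
 mM+mN+mD+ND,&j\equiv k+2\pmod3.
 \end{cases}
\]
Let $t',u'$ be the values of the linear forms $a_j,a_{j+2}$ at $(t,u)$. The map $(t,u)\mapsto(t',u')$ preserves area, and on $\mathcal{R}$ we have $|t'|\leq2T_j$, $|t'+u'|\leq2T_{j+1}$ and $|u'|\leq2T_{j+2}$. We apply Minkowski's inequality to \eqref{block}, and then Lemma \ref{meanvalue} for each fixed $v$, absorbing $v$ into the coefficients. This gives
\[
 \|\Phi^{(j)}_{N,D}(x,y)\|\ll\Bigl(\frac{K_j}{N}\Bigr)^\alpha\Bigl(\frac{K_{j+1}}{D}\Bigr)^\beta(ND)^{\delta/2}Q_j(N,D)^{1/2}.
\]
The polynomial $Q_j(N,D)$ is a sum of four positive multiples of monomials $N^\mu D^\nu$ with $\mu,\nu\in\{0,1\}$. For given $N,D$ we select the largest of the four terms and take $(\alpha,\beta)=(\mu/2+\delta,\nu/2+\delta)$. Summing over $N$ and $D$, we obtain
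\[
 \|\Phi(x,y)\|\ll(K_jK_{j+1})^\delta\,Q_j(K_j,K_{j+1})^{1/2}
\]
for every $j$.

It remains to find $j$ with $Q_j(K_j,K_{j+1})\leq4mM$. By \eqref{opposite} we have $K_{k+1}K_{k+4}\leq M^2$. Replacing $k$ by $k+3$ if necessary, we may assume that $K_{k+1}\leq M$. By \eqref{recursion} we have $K_kK_{k+2}=mK_{k+1}$. Suppose first that $K_k\leq K_{k+2}$, so that $K_k^2\leq mK_{k+1}\leq M^2$. If $K_k\leq m$, then $j=k$ has the required property. If $K_k>m$, we use \eqref{recursion} again to get
\[
 K_{k-1}K_k=T_{k-1}K_k^2/K_{k+1}\leq mM.
\]
In particular $K_{k-1}\leq M$, and $j=k-1$ has the required property. If instead $K_{k+2}<K_k$, the same reasoning with $K_{k+2},K_{k+3}$ in place of $K_k,K_{k-1}$ leads to $j=k+1$ or $j=k+2$. This proves \eqref{goal}, and with it Theorem \ref{thm2}. \qed

\begin{thebibliography}{DGH}

\bibitem[Bl]{Bl} V. Blomer, \emph{Subconvexity for a double Dirichlet series}, Compositio Math. \textbf{147} (2011), 355--374; arXiv:0907.4867.

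\bibitem[BGL]{BGL} V. Blomer, L. Goldmakher, B. Louvel, \emph{$L$-functions with $n$-th order twists}, arXiv:1112.1650.

\bibitem[Ce]{Ce} M. \v{C}ech, \emph{Mean value of real characters using a double Dirichlet series}, arXiv:2007.07800.

\bibitem[Da]{Da} A. Dahl, \emph{Subconvexity for a double Dirichlet series and non-vanishing of $L$-functions}, arXiv:1511.00071.

\bibitem[DGH]{DGH} A. Diaconu, D. Goldfeld, J. Hoffstein, \emph{Multiple Dirichlet series and moments of zeta and $L$-functions}, Compositio Math. \textbf{139} (2003), 297--360.

\bibitem[GZ]{GZ} P. Gao, L. Zhao, \emph{Subconvexity of a double Dirichlet series over the Gaussian field}, arXiv:2211.08481.

\bibitem[GH]{GH} D. Goldfeld, J. Hoffstein, \emph{Eisenstein series of $\frac12$-integral weight and the mean value of real Dirichlet $L$-series}, Invent. Math. \textbf{80} (1985), 185--208.

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. \textbf{72} (1995), 235--275.

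\bibitem[IK]{IK} H. Iwaniec, E. Kowalski, \emph{Analytic number theory}, AMS Colloquium Publications 53, American Mathematical Society, Providence, RI, 2004.

\bibitem[SW]{SW} E. M. Stein, G. Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, Princeton, NJ, 1971.

\end{thebibliography}
\end{document}
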